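\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of multiplicity one for degenerate principal series, and Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a symplectic, orthogonal or unitary group over a non-archimedean local field. For $\re s>-\frac12$ and unitary $\chi$, we show that the irreducible $G\times G$-quotients of the degenerate principal series $I(s,\chi)$ are the representations $\pi\otimes\chi(\det)\pi^\vee$, each with multiplicity one. This contains a theorem of Droschl and implies Howe duality for symplectic--even orthogonal and unitary pairs. The proof uses the Geometric Lemma and one Fourier transform. It needs no induction on the rank, no derivatives, no zeta integrals and no Howe duality in type II.
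\end{abstract}

\section{Introduction}

Fix a non-archimedean local field $F$ with $\operatorname{char}F\neq2$, a field extension $E/F$ of degree at most $2$ and a sign $\epsilon$. Consider non-degenerate spaces $W$ and $V$ over $E$, where $W$ is $-\epsilon$-hermitian of dimension $n$ and $V$ is $\epsilon$-hermitian of dimension $m$. Their full isometry groups are written $G(W)$ and $H(V)$. Put $\epsilon_0=\epsilon$ if $E=F$, and $\epsilon_0=0$ otherwise.

Suppose for the moment that $m$ and $n$ are even if $E=F$. A non-trivial additive character $\psi$ of $F$ and a pair $(\chi_V,\chi_W)$ of unitary splitting characters then determine a Weil representation $\omega$ of $G(W)\times H(V)$. For an irreducible smooth representation $\pi$ of $G(W)$, the largest $\pi$-isotypic quotient of $\omega$ has the form $\pi\otimes\Theta(\pi)$. The representation $\Theta(\pi)$ has finite length \cite{Kud}, and $\theta(\pi)$ denotes its cosocle.

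\begin{theorem}[Howe duality]\label{T:howe}
For these pairs and irreducible smooth representations $\pi,\pi'$ of $G(W)$:
\begin{enumerate}
\item $\theta(\pi)$ is zero or irreducible;
\item $\theta(\pi)\cong\theta(\pi')\neq0$ implies $\pi\cong\pi'$.
\end{enumerate}
\end{theorem}

Howe \cite{How} conjectured this for all dual pairs. In type I it is due to Waldspurger \cite{Wal} in odd residue characteristic, and to Gan--Takeda \cite{GT} and Gan--Sun \cite{GS} in general. Droschl \cite{DroNote} derived Theorem~\ref{T:howe} from a statement about $I(s,\chi)$, the Siegel degenerate principal series of the doubled group restricted to $G(W)\times G(W)$. Our purpose is to give a short proof of that statement, in the following slightly stronger form. Here $W$ may have any dimension.

\begin{theorem}\label{T:main}
Let $\chi$ be a unitary character of $E^\times$ and let $\re s>-\frac12$. For all irreducible smooth representations $\pi,\pi'$ of $G(W)$,
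\[
\dim_\C\Hom_{G(W)\times G(W)}\bigl(I(s,\chi),\pi\otimes\chi(\det)\pi'\bigr)=\delta_{\pi',\pi^\vee}.
\]
\end{theorem}

For real $s\ge0$ and quadratic $\chi$ this is \cite[Theorem 1.2]{DroNote}. The proof there, the only one we know of, has two parts. The case $\pi'\cong\pi^\vee$ is a conjecture of Kudla and Rallis \cite{KR}, who constructed a non-zero morphism. Uniqueness was proved in \cite{DroKR}, using M\'inguez's Howe duality in type II \cite{Min}, the MVW involution and an induction on $\dim W$. The case $\pi'\not\cong\pi^\vee$ takes a second induction, based on derivatives. The proof of Theorem~\ref{T:howe} in \cite{GT} uses the upper bound in Theorem~\ref{T:main} only for representations that do not occur on the boundary of $I(s,\chi)$. It treats the others by an induction with derivatives and Kudla's filtration of the Jacquet modules of $\omega$.

We obtain existence, uniqueness and vanishing from one computation. Put $c=\re s+\frac12$. We write $\pi$ as the socle of $\sigma\rtimes\tau$, where $\sigma$ is a representation of some $\GL_k(E)$ which, roughly speaking, collects the Langlands exponents of $\pi$ that are at most $-c$. The corresponding Jacquet module of $I(s,\chi)$ has an open piece built from Schwartz functions on $k\times k$ matrices, and central characters prevent the other pieces from contributing. On the open piece the singular matrices may contribute, but after a Fourier transform central characters exclude them too. What remains is induced from the regular representation of the Levi subgroup, and the theorem follows by reciprocity.

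Several ingredients have precedents. Steps 1 and 2 of Proposition~\ref{P:jacquet} reprove what we need of the filtration of $I(s,\chi)$ from \cite{KR} and of the filtration of its Jacquet module from \cite{DroKR}. Lemma~\ref{L:cut} is a coarse form of the Langlands classification, proved by the usual choice of an extremal exponent. It takes the role that derivatives have in \cite{Min,GT,DroNote}. The Langlands classification itself was applied to Howe duality in almost equal rank in \cite{GT0}. The Fourier transform on matrices was used to study theta lifts of type II by Fang, Sun and Xue \cite{FSX}, and related $\Ext$-vanishing arguments appear in \cite{CZ,CLLTZ}. Our contribution is the observation that cutting at $-c$ and applying the Fourier transform removes all boundary terms at once, for every $\pi$.

We close with two comments on scope. The bound $-\frac12$ is optimal, see Remark~\ref{R:sharp}, although the case $\pi'\cong\pi^\vee$ is proved in \cite{DroKR} for every $s$. As in \cite{DroNote}, metaplectic and quaternionic groups are not treated.

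\section{Preliminaries}

We write $|\cdot|$ for the normalized absolute value of $E$ and $z\mapsto\bar z$ for the generator of $\mathrm{Gal}(E/F)$. Representations are smooth and complex, but need not have finite length. A \emph{constituent} is an irreducible subquotient. We write $\Irr(H)$ for the set of classes of irreducible representations of $H$, and $S(X)$ for the locally constant, compactly supported functions on $X$.

Normalized parabolic induction $\Ind_P$ and the normalized Jacquet functor $r_P$ are exact and transitive, and they preserve finite length. The functor $\Ind_P$ has left adjoint $r_P$ (Frobenius reciprocity) and right adjoint $r_{\overline P}$ (Bernstein reciprocity), and $r_{\overline P}(\pi)^\vee\cong r_P(\pi^\vee)$; see \cite{Ren} and \cite[\S2]{GT}. If $H$ is reductive and $A,B$ have finite length, then dualizing and applying Frobenius reciprocity to the diagonal of $H\times H$ gives, for the regular representation $S(H)$,
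\begin{equation}\label{E:regular}
\Hom_{H\times H}(S(H),A\otimes B)\cong\Hom_H(A^\vee\otimes B^\vee,\C)\cong\Hom_H(B^\vee,A).
\end{equation}

We also use two standard facts on compactly supported sections of equivariant sheaves on $\ell$-spaces \cite[1.16, 2.23]{BZ76}. First, an open subset and its complement give a short exact sequence of spaces of sections. Second, if the space maps equivariantly to $H/P$, then its sections are obtained by unnormalized induction from the sections on the fibre over the base point.

\subsection{The general linear group}

Let $G_k=\GL_k(E)$. For an ordered partition $\alpha$ of $k$, let $P_\alpha$ be the block upper triangular parabolic subgroup and put $r_\alpha=r_{P_\alpha}$. The modulus character of $P_{(j,k-j)}$ equals $|\det|^{k-j}$ on the first block $G_j$.

The \emph{exponent} of $\sigma\in\Irr(G_k)$ is the real number $e(\sigma)$ such that the central character of $\sigma$ has absolute value $|\cdot|^{e(\sigma)}$. For $k=0$ it is $0$. For instance, the character $|\det|^u$ of $G_k$ has exponent $k\re u$. Parabolic induction and Jacquet functors of general linear groups preserve the sum of the exponents of the blocks. Twisting by $g\mapsto{}^t\bar g^{-1}$ changes the sign of the exponent.

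\subsection{Classical groups}

Put $G=G(W)$ and $\rho=(n+\epsilon_0)/2$. Fix a maximal isotropic flag $0=Y_0\subset Y_1\subset\cdots$ in $W$ and compatible Witt decompositions $W=Y_k\oplus W_k\oplus Y_k^*$. For $x\in\End(Y_k)$, define $x^*\in\End(Y_k^*)$ by $\langle xy,y^*\rangle=\langle y,x^*y^*\rangle$. The stabilizer of $Y_k$ in $G$ is
\[
Q_k=(G_k\times G(W_k))\ltimes N_k,
\]
where $a\in G_k=\GL(Y_k)$ acts on $Y_k^*$ by $(a^*)^{-1}$. In particular $Q_0=G$. The modulus character of $Q_k$ is trivial on $G(W_k)$, and
\begin{equation}\label{E:modulus}
\delta_{Q_k}(a)=|\det a|^{2\rho-k}\qquad(a\in G_k).
\end{equation}
We write $A\rtimes B=\Ind_{Q_k}^G(A\otimes B)$, and use the same notation for the groups $G(W_k)$.

A representation $A\rtimes B$ induced from $Q_t$ is a space of sections over the set of isotropic $t$-dimensional subspaces $Z\subset W$. By Witt's theorem, the $Q_k$-orbit of $Z$ is determined by
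\[
k_1=\dim(Z\cap Y_k),\qquad k_2=\dim(Z\cap Y_k^\perp)-k_1.
\]
Put $k_3=t-k_1-k_2$ and $k_4=k-k_1-k_3$.

\begin{lemma}[{Geometric Lemma, \cite[Theorem 5.2]{BZ77}, cf.\ \cite[Lemma 5.1]{Tad}}]\label{L:geom}
The orbits give a filtration of $r_{Q_k}(A\rtimes B)$, functorial in $A$ and $B$. The subquotient belonging to an orbit is
\[
\Ind_{P_{(k_1,k_4,k_3)}\times Q_{k_2}}^{G_k\times G(W_k)}\bigl(r_{(k_1,k_2,k_3)}(A)\otimes r_{Q_{k_4}}(B)\bigr).
\]
Here each $G_{k_i}$ acts through the block with the same index, the action of $G_{k_3}$ is twisted by $g\mapsto{}^t\bar g^{-1}$, and $G(W_{k+k_2})=G(W_{t+k_4})$ acts on $r_{Q_{k_4}}(B)$.
\end{lemma}

\subsection{Cutting at an exponent}

Fix a real number $c>0$.

\begin{lemma}\label{L:cut}
For every $\pi\in\Irr(G)$ there are $k\ge0$, $\sigma\in\Irr(G_k)$ and $\tau\in\Irr(G(W_k))$ such that:
\begin{enumerate}[\upshape(a)]
\item $e(\sigma_2)\le-cj$ for every constituent $\sigma_1\otimes\sigma_2$ of $r_{(k-j,j)}(\sigma)$, $0\le j\le k$;
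\item $e(\tau_1)>-cj$ for every constituent $\tau_1\otimes\tau_2$ of $r_{Q_j}(\tau)$, $j\ge1$;
\item $\soc(\sigma\rtimes\tau)\cong\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among all $k\ge0$ and all constituents $\sigma\otimes\tau$ of $r_{Q_k}(\pi)$, minimize $e(\sigma)+ck$. Among the minimizers, take $k$ maximal. Since $r_{Q_k}(\pi)$ is the direct sum of its generalized eigenspaces for the centre of $G_k$, we may take $\sigma\otimes\tau$ to be a quotient. Then $\pi\hookrightarrow\sigma\rtimes\tau$.

In (a), transitivity shows that $r_{Q_{k-j}}(\pi)$ has a constituent whose general linear factor has exponent $e(\sigma)-e(\sigma_2)$. So (a) follows from minimality. In (b), $r_{Q_{k+j}}(\pi)$ likewise has a constituent with exponent $e(\sigma)+e(\tau_1)$. So (b) follows from minimality and the maximality of $k$.

By Frobenius reciprocity, every irreducible subrepresentation of $\sigma\rtimes\tau$ has $\sigma\otimes\tau$ in its Jacquet module. For (c) it is therefore enough to show that $\sigma\otimes\tau$ occurs only once in $r_{Q_k}(\sigma\rtimes\tau)$. Apply Lemma~\ref{L:geom} with $t=k$, so that $k_4=k_2$. Constituents $\sigma_1\otimes\sigma_2\otimes\sigma_3$ of $r_{(k_1,k_2,k_3)}(\sigma)$ and $\tau_1\otimes\tau_2$ of $r_{Q_{k_2}}(\tau)$ contribute the $G_k$-exponent $e'=e(\sigma_1)+e(\tau_1)-e(\sigma_3)$. By (a) and (b),
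\begin{align*}
e'-e(\sigma)&=e(\tau_1)-e(\sigma_3)-\bigl(e(\sigma_2)+e(\sigma_3)\bigr)\\
&\ge-ck_2+ck_3+c(k_2+k_3)=2ck_3,
\end{align*}
with strict inequality if $k_2>0$. Hence $e'=e(\sigma)$ only for the orbit with $k_2=k_3=0$, whose contribution is $\sigma\otimes\tau$ itself.
\end{proof}

Call a representation of $G_k\times G(W_k)\times G$ \emph{negligible} if it has a finite filtration in which every subquotient has one of the forms
\begin{enumerate}[(i)]
\item $\Ind_{P_{(j,k-j)}}^{G_k}(\eta\otimes B)$ with $e(\eta)>-cj$,
\item $\Ind_{Q_j}^{G(W_k)}(\eta\otimes B)$ with $e(\eta)\ge cj$.
\end{enumerate}
Here $j\ge1$, $\eta$ is a character of the block $G_j$, and $B$ is any representation of the product of all the remaining factors.

\begin{lemma}\label{L:neg}
Let $\sigma,\tau$ be as in Lemma~\ref{L:cut}, let $\pi'\in\Irr(G)$ and put $\Pi=\sigma\otimes\tau\otimes\pi'$. If $A'\subset A$ are representations of $G_k\times G(W_k)\times G$ with $A/A'$ negligible, then restriction $\Hom(A,\Pi)\to\Hom(A',\Pi)$ is bijective.
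\end{lemma}

\begin{proof}
By the long exact sequence, it suffices to show that
\[
\Ext^i(\Ind_P(\eta\otimes B),\Pi)\cong\Ext^i(\eta\otimes B,r_{\overline P}(\Pi))
\]
vanishes for all $i\ge0$ in cases (i) and (ii). The displayed isomorphism holds because $\Ind_P$ and its right adjoint are exact.

In case (i), $r_{\overline P}(\sigma)$ is $r_{(k-j,j)}(\sigma)$ with the blocks interchanged. By (a), its $G_j$-exponents are at most $-cj$. In case (ii), $r_{\overline P}(\tau)$ is $r_{Q_j}(\tau)$ with $G_j$ twisted by $g\mapsto{}^t\bar g^{-1}$. By (b), its $G_j$-exponents are less than $cj$. In both cases they differ from $e(\eta)$.

Let $z$ be a uniformizer of $E$, viewed in the centre of $G_j$. Then $z-\eta(z)$ is zero on $\eta\otimes B$ and invertible on the finite length representation $r_{\overline P}(\Pi)$. A central element induces the same operator on $\Ext^i$ through either argument, so $\Ext^i=0$.
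\end{proof}

\subsection{Degenerate principal series}

From now on $\chi$ is unitary and $c=\re s+\frac12>0$. Let $W^-$ be $W$ with the negated form. The stabilizer in $G(W\oplus W^-)$ of the diagonal $\Delta W$ has Levi quotient $\GL(\Delta W)$ and modulus character $|\det|^{2\rho}$. By definition, $I(s,\chi)$ is the normalized induction of $\chi(\det)|\det|^s$ from this stabilizer, restricted to $G\times G$.

We use the following model. Let $\X$ be the compact space of Lagrangians, that is, of isotropic $n$-dimensional subspaces of $W\oplus W^-$. A \emph{frame} is a linear isomorphism $\beta$ from $W$ onto a Lagrangian. Put $\mu=\chi|\cdot|^{s+\rho}$. Then $I(s,\chi)$ is the space of locally constant functions $f$ on frames with
\[
f(\beta\gamma)=\mu(\det\gamma)^{-1}f(\beta)\qquad(\gamma\in\GL(W)),
\]
and $G\times G$ acts by translation. Indeed, if $\beta_\Delta$ is a frame of $\Delta W$, then $f$ corresponds to the function $g\mapsto f(g^{-1}\beta_\Delta)$ on $G(W\oplus W^-)$. Let $J$ be the same space with the twisted action
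\[
((g,g')f)(\beta)=\chi(\det g')^{-1}f\bigl((g,g')^{-1}\beta\bigr).
\]
The space in Theorem~\ref{T:main} is then $\Hom_{G\times G}(J,\pi\otimes\pi')$. Elements of $J$ are sections of a line bundle on $\X$. For a locally closed $\mathcal Z\subset\X$, let $J(\mathcal Z)$ be the space of compactly supported sections on $\mathcal Z$.

Given $k$, abbreviate $Y=Y_k$, $Q=Q_k$, $N=N_k$ and $M=G_k\times G(W_k)$.

\begin{prop}\label{P:jacquet}
For every $k$, the representation $r_{Q\times G}(J)$ of $M\times G$ contains $\Ind_{M\times Q}^{M\times G}S(M)$ as a subrepresentation with negligible quotient.
\end{prop}

\begin{proof}
For $L\in\X$ put $Z_L=\{v\in W:(v,0)\in L\}$. The set
\[
\U=\{L\in\X: Z_L\cap Y^\perp=0\}
\]
is open and stable under $Q\times G$.

\medskip
\emph{Step 1: $r_{Q\times G}(J(\X\setminus\U))$ is negligible.}
Stratify $\X$ by the sets $\X_t=\{L:\dim Z_L=t\}$, and map $\X_t$ to $G/Q_t$ by $L\mapsto Z_L$. If $Z_L=Y_t$, then $Y_t\oplus0\subset L\subset Y_t^\perp\oplus W^-$. An element $au\in G_tN_t$ acts trivially on $Y_t^\perp/Y_t$. Hence $(au,1)$ preserves $L$ and has determinant $\det a$ on it, so it acts by $\mu(\det a)$ on the sections on this fibre. By \eqref{E:modulus},
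\[
J(\X_t)\cong\eta_t\rtimes B_t,\qquad \eta_t=\chi(\det)|\det|^{s+t/2}\in\Irr(G_t),
\]
for some representation $B_t$ of $G(W_t)\times G$.

In the notation of Lemma~\ref{L:geom}, $\X_t\setminus\U$ is the preimage of the orbits with $k_1+k_2>0$. For such an orbit, let $j$ be the first non-zero number among $k_1,k_2$. The corresponding block $G_j$ acts on $r_{(k_1,k_2,k_3)}(\eta_t)$ by $\eta_t|\det|^{-(t-j)/2}=\eta_j$, and
\[
e(\eta_j)=j\left(\re s+\tfrac j2\right)\ge cj>-cj.
\]
By induction in stages, the contribution of the orbit has form (i) if $k_1>0$, and form (ii) if $k_1=0$.

\medskip
\emph{Step 2: computation of $r_{Q\times G}(J(\U))$.}
Let $L\in\U$. Taking orthogonal complements in $L\cap(Y^\perp\oplus0)=0$ shows that $L+(Y\oplus W^-)$ is the whole space. Thus $L\cap(Y\oplus W^-)$ has dimension $k$. It projects isomorphically onto an isotropic subspace $Y_L\subset W^-$. The map $L\mapsto Y_L$ is invariant under $Q\times1$ and equivariant under $1\times G$. So $J(\U)$ is the unnormalized induction of $J(\U_0)$ from $Q\times Q$ to $Q\times G$, where $\U_0=\{L\in\U:Y_L=Y\}$.

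For $x\in\End(Y)$, define a frame by
\[
\beta_x(y+w+y^*)=(xy+w+y^*,\;y+w+x^*y^*),
\]
where $y\in Y$, $w\in W_k$ and $y^*\in Y^*$. We claim that
\[
\End(Y)\times NG(W_k)\longrightarrow\U_0,\qquad(x,g)\longmapsto\text{image of }(g,1)\beta_x,
\]
is a homeomorphism. It takes values in $\U_0$, and we construct its inverse.

If $L\in\U_0$, then $L\cap(Y\oplus W^-)=\{(xy,y):y\in Y\}$ for a unique $x$. Every $(v,v')\in L$ is orthogonal to this subspace, so the $Y^*$-component of $v'$ is $x^*$ applied to that of $v$. Consider the map $L\to W$ which records the $Y^*$-component of $v$ and the $(Y\oplus W_k)$-component of $v'$. Its kernel is $L\cap(Y^\perp\oplus0)=0$, so it is bijective. Its inverse has the form
\[
y+w+y^*\longmapsto\bigl(xy+g(w+y^*),\;y+w+x^*y^*\bigr),
\]
where $g\colon W_k\oplus Y^*\to W$ is linear and preserves $Y^*$-components. As $L$ is isotropic, $g$ preserves the form. Extended by the identity on $Y$, it is an isometry of $W$ fixing $Y$ pointwise, that is, an element of $NG(W_k)$. The pair $(x,g)$ depends continuously on $L$, and the claim follows.

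In these coordinates $N\times1$ acts by left translation on $g$. Therefore
\[
f\longmapsto\Phi,\qquad\Phi(x,h)=\int_Nf\bigl((uh,1)\beta_x\bigr)\,du,
\]
identifies the $(N\times1)$-coinvariants of $J(\U_0)$ with $S(\End(Y)\times G(W_k))$.

The group $1\times N$ acts trivially on these coinvariants. To see this, note that the coordinates $x$ and $h$ of $L\in\U_0$ are determined by $L\cap(Y\oplus Y)$ and by the image $\{(hw,w)\}$ of $L\cap(Y^\perp\oplus Y^\perp)$ in $W_k\oplus W_k$. Both are unchanged by $1\times N$. So if $L$ is the image of $\beta=(h,1)\beta_x$ and $u'\in N$, then $(1,u')L=(u_0,1)L$ for some $u_0\in N$. The unipotent element $(u_0^{-1},u')$ has determinant $1$ on $L$. Hence $f((u,u')\beta)=f((uu_0,1)\beta)$ for all $u\in N$, and the integral is unchanged.

It remains to find the action of $M\times M$. For $h\in G(W_k)$ and $a,b\in G_k$ we have
\[
(h,h)\beta_x=\beta_x\circ h,\qquad(a,b)\beta_x=\beta_{axb^{-1}}\circ\operatorname{diag}\bigl(b,1,(a^*)^{-1}\bigr).
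\]
Since $\mu(\det h)=\chi(\det h)$, the first identity shows that $G(W_k)\times G(W_k)$ acts by the regular representation in the variable $h$. The second shows that $(a,b)$ sends $\Phi$ to
\[
(x,h)\longmapsto\delta_Q(a)\,\mu\bigl(\det b/\overline{\det a}\bigr)\,\chi\bigl(\overline{\det b}/\det b\bigr)\,\Phi(a^{-1}xb,h).
\]
Normalizing the Jacquet functor and the induction multiplies this by $\delta_Q(ab)^{-1/2}$. By \eqref{E:modulus} we obtain
\begin{equation}\label{E:open}
r_{Q\times G}(J(\U))\cong\Ind_{M\times Q}^{M\times G}\bigl(S(\End(Y))\otimes S(G(W_k))\bigr),
\end{equation}
where $G_k\times G_k$ acts on $\phi\in S(\End(Y))$ by
\[
((a,b)\phi)(x)=\nu(a^{-1}b)\,\phi(a^{-1}xb),\qquad\nu=\chi(\overline{\det})\,|\det|^{s+k/2}.
\]

\medskip
\emph{Step 3: the Fourier transform.}
The map
\[
\phi\longmapsto\hat\phi,\qquad\hat\phi(x)=\int_{\End(Y)}\phi(x')\,\psi\bigl(\operatorname{tr}_{E/F}\operatorname{tr}(xx')\bigr)\,dx',
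\]
is a linear automorphism of $S(\End(Y))$. It turns the last action into
\[
((a,b)\hat\phi)(x)=\lambda(b^{-1}a)\,\hat\phi(b^{-1}xa),\qquad
\lambda=\nu^{-1}|\det|^k=\chi(\overline{\det})^{-1}|\det|^{-s+k/2}.
\]
Filter the space of the $\hat\phi$ according to $j=\dim\ker x$. The open stratum $j=0$ gives a subrepresentation. Sending $\hat\phi$ to $g\mapsto\lambda(g^{-1})\hat\phi(g^{-1})$ identifies it with the regular representation $S(G_k)$. In \eqref{E:open} this gives the subrepresentation $\Ind_{M\times Q}^{M\times G}S(M)$.

A stratum with $j\ge1$ maps to $G_k/P_{(j,k-j)}$ by $x\mapsto\ker x$. This map is equivariant for the first copy of $G_k$ and invariant for the second. If $\ker x=Y_j$, then $xa=x$ for all $a$ in the block $G_j$ or in the unipotent radical of $P_{(j,k-j)}$. Such $a$ thus act by $\lambda(a)$ on the functions on this fibre. So the stratum contributes to \eqref{E:open} a representation $\Ind_{P_{(j,k-j)}}^{G_k}(\eta\otimes B)$, where $\eta=\lambda|\det|^{-(k-j)/2}$ on $G_j$. It has form (i), because
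\[
e(\eta)=j\left(-\re s+\tfrac j2\right)>-cj.
\]
Together with Step 1, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose $k,\sigma,\tau$ for $\pi$ as in Lemma~\ref{L:cut}. Then
\begin{align*}
\Hom_{G\times G}\bigl(J,(\sigma\rtimes\tau)\otimes\pi'\bigr)
&\cong\Hom_{M\times G}\bigl(r_{Q\times G}(J),\sigma\otimes\tau\otimes\pi'\bigr)\\
&\cong\Hom_{M\times G}\bigl(\Ind_{M\times Q}^{M\times G}S(M),\sigma\otimes\tau\otimes\pi'\bigr)\\
&\cong\Hom_{M\times M}\bigl(S(M),\sigma\otimes\tau\otimes r_{\overline Q}(\pi')\bigr)\\
&\cong\Hom_M\bigl(r_Q(\pi'^\vee),\sigma\otimes\tau\bigr)\\
&\cong\Hom_G(\pi'^\vee,\sigma\rtimes\tau).
\end{align*}
The second isomorphism comes from Proposition~\ref{P:jacquet} and Lemma~\ref{L:neg}, the fourth from \eqref{E:regular}, and the others from reciprocity. Since $\soc(\sigma\rtimes\tau)\cong\pi$, the last space has dimension $\delta_{\pi',\pi^\vee}$. As $\pi$ embeds in $\sigma\rtimes\tau$, we get
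\begin{equation}\label{E:upper}
\dim\Hom_{G\times G}(J,\pi\otimes\pi')\le\delta_{\pi',\pi^\vee}\qquad\text{for all }\pi,\pi'\in\Irr(G).
\end{equation}

For $\pi'=\pi^\vee$, the same isomorphisms give a non-zero map $J\to(\sigma\rtimes\tau)\otimes\pi^\vee$. Its image has finite length, so it has an irreducible quotient, necessarily of the form $\pi_1\otimes\pi^\vee$. Applying \eqref{E:upper} to $(\pi_1,\pi^\vee)$ gives $\pi_1\cong\pi$. Hence \eqref{E:upper} is an equality.
\end{proof}

\begin{rem}\label{R:sharp}
The theorem can fail at $s=-\frac12$, by a variant of the example in \cite[Remark 1]{DroNote}. Let $W$ be a symplectic plane and let $\chi$ have order $2$. Then $\X_1=\mathbb P(W)\times\mathbb P(W)$ is closed in $\X$, so $I(-\frac12,\chi)$ has the quotient $(\chi\rtimes\mathbf 1)\otimes(\chi\rtimes\mathbf 1)$. The representation $\chi\rtimes\mathbf 1$ of $\mathrm{SL}_2(F)$ is a sum of two inequivalent irreducible representations.
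\end{rem}

\section{Howe duality in type I}

The passage to Theorem~\ref{T:howe} is the standard doubling argument, as in \cite[\S4]{GT} and \cite[\S3]{DroNote}. Let $R$ be the big theta lift of the character $\chi_W(\det)$ of $H(V)$ to $G(W\oplus W^-)$. Let $\mathrm{MVW}$ be the exact covariant involution of \cite[p.~91]{MVW}, which sends each irreducible representation of $H(V)$ to its contragredient. We use the same two facts as those papers.
\begin{enumerate}[(A)]
\item The see-saw identity \cite[\S6.1]{GI}, \cite[\S4]{GT}: for $\pi,\pi'\in\Irr(G)$,
\[
\Hom_{G\times G}\bigl(R,\pi'\otimes\chi_V(\det)\pi^\vee\bigr)\cong\Hom_{H(V)}\bigl(\Theta(\pi')\otimes\Theta(\pi)^{\mathrm{MVW}},\C\bigr).
\]
\item If $m\le n+\epsilon_0$, then $R$ is a quotient of $I\bigl(\frac{n+\epsilon_0-m}2,\chi_V\bigr)$ \cite[Proposition 8.2]{GI}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:howe}]
For $\kappa\in\Irr(H(V))$, the multiplicity of $\kappa$ in $\theta(\pi)$ is
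\[
d(\pi,\kappa)=\dim\Hom_{G\times H(V)}(\omega,\pi\otimes\kappa).
\]
The theorem says that the matrix $d$ has entries in $\{0,1\}$, with at most one non-zero entry in each row and each column. This assertion is symmetric in $V$ and $W$. Interchanging them replaces $\epsilon_0$ by $-\epsilon_0$, so we may assume $m\le n+\epsilon_0$.

The representation $\theta(\pi')\otimes\theta(\pi)^\vee$ is a quotient of $\Theta(\pi')\otimes\Theta(\pi)^{\mathrm{MVW}}$. Thus (A), (B) and Theorem~\ref{T:main} give
\[
\sum_\kappa d(\pi,\kappa)\,d(\pi',\kappa)=\dim\Hom_{H(V)}\bigl(\theta(\pi'),\theta(\pi)\bigr)\le\delta_{\pi,\pi'}.
\]
The case $\pi'=\pi$ gives the assertion on entries and rows, and the case $\pi'\not\cong\pi$ gives the assertion on columns.
\end{proof}

\begin{thebibliography}{CLLTZ25}

\bibitem[BZ76]{BZ76} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

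\bibitem[BZ77]{BZ77} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{10} (1977), 441--472.

\bibitem[CLLTZ25]{CLLTZ} R.~Chen, Y.~Li, X.~Long, C.~Tang and J.~Zou, \emph{Godement--Jacquet $L$-function and homological theta lifting}, arXiv:2507.07531.

\bibitem[CZ23]{CZ} R.~Chen and J.~Zou, \emph{Big theta equals small theta generically}, arXiv:2309.06343.

\bibitem[Dro25a]{DroKR} J.~Droschl, \emph{Proof of a conjecture of Kudla and Rallis on quotients of degenerate principal series}, Adv. Math. \textbf{464} (2025), 110145.

\bibitem[Dro25b]{DroNote} J.~Droschl, \emph{A note on the Howe duality conjecture for symplectic-orthogonal and unitary pairs}, arXiv preprint, February 2025.

\bibitem[FSX17]{FSX} Y.~Fang, B.~Sun and H.~Xue, \emph{Godement--Jacquet $L$-functions and full theta lifts}, arXiv:1709.05759.

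\bibitem[GI14]{GI} W.~T. Gan and A.~Ichino, \emph{Formal degrees and local theta correspondence}, Invent. Math. \textbf{195} (2014), 509--672.

\bibitem[GS17]{GS} W.~T. Gan and B.~Sun, \emph{The Howe duality conjecture: quaternionic case}, Representation theory, number theory, and invariant theory, Progr. Math. 323, Birkh\"auser, 2017, 175--192.

\bibitem[GT14]{GT0} W.~T. Gan and S.~Takeda, \emph{On the Howe duality conjecture in classical theta correspondence}, arXiv:1405.2626.

\bibitem[GT16]{GT} W.~T. Gan and S.~Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. \textbf{29} (2016), 473--493.

\bibitem[How79]{How} R.~Howe, \emph{$\theta$-series and invariant theory}, Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 275--285.

\bibitem[Kud86]{Kud} S.~S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. \textbf{83} (1986), 229--255.

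\bibitem[KR05]{KR} S.~S. Kudla and S.~Rallis, \emph{On first occurrence in the local theta correspondence}, Automorphic representations, $L$-functions and applications: progress and prospects, de Gruyter, 2005, 273--308.

\bibitem[M\'in08]{Min} A.~M\'inguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 717--741.

\bibitem[MVW87]{MVW} C.~M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[Ren10]{Ren} D.~Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\bibitem[Tad95]{Tad} M.~Tadi\'c, \emph{Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups}, J. Algebra \textbf{177} (1995), 1--33.

\bibitem[Wal90]{Wal} J.-L. Waldspurger, \emph{D\'emonstration d'une conjecture de dualit\'e de Howe dans le cas $p$-adique, $p\neq2$}, Festschrift in honor of I.~I. Piatetski-Shapiro, Part I, Israel Math. Conf. Proc. 2, Weizmann, 1990, 267--324.

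\end{thebibliography}

\end{document}
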